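\documentclass[11pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Eis}{\mathcal{E}}
\newcommand{\sm}{\mathrm{sm}}
\newcommand{\SLZ}{\mathrm{SL}_2(\Z)}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\dd}{\,\mathrm{d}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Mock modular Eisenstein series via Poisson summation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mertens, Ono, and Rolen found that the generating function of a twisted sum over small divisors, adjusted by a multiple of $E_2$ and divided by a Shimura theta function, is a polar mock modular form. Their argument combines holomorphic projection with the theory of Appell--Lerch sums. We give a short proof that uses neither. Poisson summation in a single variable turns the completed generating function into a weight $2$ lattice sum, from which the level, the Nebentypus, and the growth at the cusps can be read off. The computation also gives the multiple of $E_2$ in closed form. The original statement needs a corrected normalizing constant and, for non-real characters, a complex conjugation. We prove that it fails without these changes.
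\end{abstract}

\maketitle

\section{Introduction and statement of results}

Several well-known mock modular forms are quotients of a divisor sum generating function by a theta function. For example, the form that appears in Mathieu Moonshine is (see \cite[Section 7.1]{DMZ})
\[
\frac{1}{\eta(\tau)^3}\Bigg(-E_2(\tau)+24\sum_{\substack{r>s>0\\ r-s\text{ odd}}}(-1)^rs\,q^{rs/2}\Bigg)=q^{-1/8}\left(-1+45q+231q^2+\cdots\right).
\]
Here $\tau=x+iy$ lies in the upper half-plane, $q:=e^{2\pi i\tau}$, and $E_2(\tau):=1-24\sum_{n\geq1}\sigma_1(n)q^n$. Mertens, Ono, and Rolen \cite{MOR} placed this form, along with the one attached to Andrews' $spt$-function, in an infinite family of \emph{mock modular Eisenstein series}.

For classical Eisenstein series, the link between divisor sums and modularity is Poisson summation. For instance, applying it to the inner sum gives
\begin{equation}\label{eq:E2}
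\sum_{c\in\Z}\ \sideset{}{'}\sum_{k\in\Z}\frac{1}{(c\tau+k)^2}=\frac{\pi^2}{3}E_2(\tau),
\end{equation}
where the prime excludes $(c,k)=(0,0)$. We show that the mock modular Eisenstein series can be handled in the same way.

Throughout, $\psi$ is a primitive Dirichlet character of conductor $f>1$, and $\lambda\in\{0,1\}$ is determined by $\psi(-1)=(-1)^\lambda$. We put
\[
N:=4f^2\qquad\text{and}\qquad \kappa:=\tfrac32-\lambda.
\]
It costs nothing to allow a second character, as is done in \cite{MMR} for a related divisor sum. So let $\chi$ be any character modulo $f$ with $\chi(-1)=\psi(-1)$, and write
\[
\theta_\chi(\tau):=\sum_{n\geq1}\chi(n)n^\lambda q^{n^2}.
\]
Let $D_n$ be the set of positive divisors $d$ of $n$ with $d\leq n/d$ and $d\equiv n/d\pmod 2$. We define
\begin{equation}\label{eq:sigma}
\sigma^{\sm}_{\psi,\chi}(n):=\sum_{d\in D_n}\psi\left(\frac{n/d+d}{2}\right)\chi\left(\frac{n/d-d}{2}\right)d
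\end{equation}
and, with $\varphi$ denoting Euler's function,
\begin{equation}\label{eq:alpha}
\alpha_{\psi,\chi}:=\frac{1}{48f}\sum_{r\bmod f}\psi(r)\chi(r)=
\begin{cases}\varphi(f)/(48f)&\text{if }\chi=\overline\psi,\\ 0&\text{otherwise.}\end{cases}
\end{equation}
The mock modular Eisenstein series and its nonholomorphic companion are
\begin{align}
\Eis^+_{\psi,\chi}(\tau)&:=\frac{1}{\theta_\psi(\tau)}\Bigg(\alpha_{\psi,\chi}E_2(\tau)+\sum_{n\geq1}\sigma^{\sm}_{\psi,\chi}(n)q^n\Bigg),\label{eq:plus}\\
\Eis^-_{\chi}(\tau)&:=i\sqrt2\,(4\pi)^{\lambda-1}\int_{-\overline\tau}^{i\infty}\frac{\theta_\chi(z)}{(-i(z+\tau))^{\kappa}}\dd z.\label{eq:minus}
\end{align}
As usual, $\chi_D$ is the Kronecker character $\left(\frac D\cdot\right)$.

\begin{theorem}\label{thm:main}
The function $\Eis_{\psi,\chi}:=\Eis^+_{\psi,\chi}+\Eis^-_\chi$ is a polar harmonic Maa{\ss} form of weight $\frac32-\lambda$ on $\Gamma_0(4f^2)$ with Nebentypus $\chi\cdot\chi_{-4}^{\lambda}$.
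\end{theorem}

This contains the main theorem of Mertens, Ono, and Rolen \cite[Theorem 1.1]{MOR}, once two slips in its statement are corrected. Their divisor function is $\sigma^{\sm}_{\psi,\psi}$, their nonholomorphic part is $\frac{(-1)^\lambda}{4}\Eis^-_{\overline\psi}$, and their Nebentypus is $\overline\psi\chi_{-4}^\lambda$. First, the factor $\frac{(-1)^\lambda}{4}$ has to be removed. For real $\psi$ this is the only change. Second, for non-real $\psi$ one of the two parts needs a conjugated character, and Theorem~\ref{thm:main} covers both choices. Taking $\chi=\psi$ keeps their divisor function, while taking $\chi=\overline\psi$ keeps their period integral and their Nebentypus. The next result, which plays no role in the proof of the theorem, shows that both corrections are needed.

\begin{proposition}\label{prop:forced}
Let $a,t\in\C$, and suppose that
\[
\frac{1}{\theta_\psi(\tau)}\Bigg(aE_2(\tau)+\sum_{n\geq1}\sigma^{\sm}_{\psi,\psi}(n)q^n\Bigg)+t\,\Eis^-_{\overline\psi}(\tau)
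\]
transforms with weight $\kappa$ and some Nebentypus on $\Gamma_0(N)$. Then $\psi$ is real, $t=1$, and $a=\alpha_{\psi,\psi}$.
\end{proposition}

\begin{remark}
The coefficient of $E_2$ is left implicit in \cite{MOR}, and a remark in Section~2.2 there asks for an exact formula. For this family, \eqref{eq:alpha} is such a formula. In the $spt$ case $\psi=\chi=\chi_{12}$ it gives $\frac1{144}$. This agrees with the term $\frac16E_2(24\tau)$ in \cite[Corollary 1.3]{MOR}, because $E_2(\tau)-24E_2(24\tau)$ is modular. For the other two characters in that corollary the formula leads to $\frac16E_2(24\tau)$ and $\frac1{12}E_2(8\tau)$, which differ from the multiples printed there.
\end{remark}

The proof in \cite{MOR} computes a holomorphic projection and appeals to a modularity criterion of Bringmann, Kane, and Zwegers \cite{BKZ}. To meet the growth hypothesis of that criterion, it also needs the transformation laws of Appell--Lerch sums and an asymptotic analysis at every cusp, the details of which are omitted. Its authors note that the Appell--Lerch theory alone, or a further regularization of the projection, could be used instead. Males, Mono, and Rolen \cite{MMR} treat an analogous sum of $d^2$, again by holomorphic projection. Related forms are obtained by Li and Schwagenscheidt \cite{LS} from regularized theta lifts and Serre duality, and by Engel, Greer, and Tayou \cite{EGT} from Vign\'eras' theorem on indefinite theta series.

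The proof below uses no theorem about mock modular forms, Appell--Lerch sums, or indefinite theta series. It consists of one Fourier integral, found by integrating by parts, and one finite character sum. Together they give the identity \eqref{eq:main}, whose right-hand side is visibly modular.

The ingredients have clear precedents. Smoothing the sign function by the error function is the basic device of Zwegers \cite{Zwegers}. Our kernel for even characters is the one to which Hirzebruch and Zagier \cite[Section 2.3]{HZ} applied two-dimensional Poisson summation over a real quadratic field, and its description by a smoothed absolute value appears in \cite{EGT}. Poisson summation along an isotropic direction is standard for Siegel theta functions (see \cite[Section 5]{Borcherds}). The work closest to \eqref{eq:main} is that of Eguchi and Sugawara \cite{ES1}, who wrote completed Appell--Lerch sums as lattice sums with Gaussian damping. In particular, the summand we meet for odd characters occurs, in level one, in \cite[(3.39)]{ES2}. What is added here is a direct passage from the divisor sum to such a series, for all characters of either parity.

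In Subsection~\ref{sec:tools} we list the classical facts we use and carry out the two computations. Subsection~\ref{sec:proof} deduces Theorem~\ref{thm:main} from them, and Section~\ref{sec:forced} proves Proposition~\ref{prop:forced}.

\section{Modularity of the small divisor generating functions}

We write $e(z):=e^{2\pi iz}$. For $\gamma=\left(\begin{smallmatrix}a&b\\ \ell&\delta\end{smallmatrix}\right)\in\SLZ$ we put $(F|_\nu\gamma)(\tau):=(\ell\tau+\delta)^{-\nu}F(\gamma\tau)$, using the principal branch. On $\Gamma_0(4)$, let $j(\gamma,\tau)$ be the automorphy factor of $\sum_{n\in\Z}q^{n^2}$, so that $j(\gamma,\tau)^4=(\ell\tau+\delta)^2$. A \emph{polar harmonic Maa{\ss} form} of weight $\kappa$ on $\Gamma_0(N)$ with Nebentypus $\varepsilon$ is a function $F$ with the following properties (cf.\ \cite[Chapter 13]{BFOR}).
\begin{enumerate}
\item[(i)] For $\gamma\in\Gamma_0(N)$ we have $F(\gamma\tau)=\varepsilon(\delta)j(\gamma,\tau)^{2\kappa}F(\tau)$.
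\item[(ii)] Away from a discrete set of poles, $F$ is annihilated by $\Delta_\kappa=-4y^{2-\kappa}\partial_\tau\, y^\kappa\,\partial_{\overline\tau}$.
\item[(iii)] For each $\gamma\in\SLZ$ there is a constant $C$ with $F|_\kappa\gamma=O(e^{Cy})$ as $y\to\infty$.
\end{enumerate}

\subsection{Poisson summation}\label{sec:tools}

Apart from \eqref{eq:E2}, we rely on three classical facts.

\smallskip
\noindent\textbf{(A)} (\cite[Chapter VII, Corollary 2.6]{SW}) Let $F$ be continuous on $\R$, and put $\widehat F(\xi):=\int_\R F(u)e(\xi u)\dd u$. If $F(u)=O(u^{-2})$ and $\widehat F(\xi)=O(\xi^{-2})$ at infinity, then for every $u_0\in\R$
\[
\sum_{u\in u_0+f\Z}F(u)=\frac1f\sum_{k\in\Z}e(-ku_0/f)\,\widehat F(k/f).
\]

\noindent\textbf{(B)} (\cite[Sections 1.2 and 4.6]{DS}) The function $E_2^*(\tau):=E_2(\tau)-\frac{3}{\pi y}$ satisfies $E_2^*|_2\gamma=E_2^*$ for all $\gamma\in\SLZ$. For a nonzero row vector $v=(v_1,v_2)\in(\Z/N\Z)^2$, let $\wp_v(\tau)$ be the value at $(v_1\tau+v_2)/N$ of the Weierstrass function of $\Z\tau+\Z$, and set $\wp_0:=0$. Then $\wp_v|_2\gamma=\wp_{v\gamma}$ for all $\gamma\in\SLZ$, and $\wp_v$ is bounded as $y\to\infty$.

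\smallskip
\noindent\textbf{(C)} (\cite[Section 2]{Shimura}) For $\gamma\in\Gamma_0(N)$ we have $\theta_\psi(\gamma\tau)=\psi(\delta)\chi_{-4}(\delta)^\lambda j(\gamma,\tau)^{2\lambda+1}\theta_\psi(\tau)$. For every $\gamma\in\SLZ$, the function $\theta_\psi|_{\lambda+1/2}\gamma$ is a nonzero convergent power series in a root of $q$.

\smallskip
Adding \eqref{eq:E2} to the series that defines the Weierstrass function, we get for every $v\in(\Z/N\Z)^2$
\begin{equation}\label{eq:wp}
\sum_{c\equiv v_1\,(N)}\ \ \sideset{}{'}\sum_{k\equiv v_2\,(N)}\frac{1}{(c\tau+k)^2}=\frac1{N^2}\left(\wp_v(\tau)+\frac{\pi^2}{3}E_2(\tau)\right).
\end{equation}

Now fix $\tau$. The Gaussian $g(u):=2\sqrt y\,e^{-4\pi yu^2}$ has Fourier transform $\widehat g(\xi)=e^{-\pi\xi^2/(4y)}$. For real $r\neq0$ put
\[
\beta_0(r):=\frac1{4\pi}\int_y^\infty e^{-4\pi r^2t}\,t^{-3/2}\dd t,\qquad
\beta_1(r):=-\beta_0'(r)=2r\int_y^\infty e^{-4\pi r^2t}\,t^{-1/2}\dd t.
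\]
Both are $O(e^{-4\pi yr^2})$ as $|r|\to\infty$, and $\beta_0$ extends continuously to $r=0$. The substitution $t=ys^2/r^2$ gives $\beta_1(r)=\sgn(r)-2\int_0^rg(s)\dd s$. Hence $\rho(r):=|r|+\beta_0(r)$ is smooth on all of $\R$, with
\[
\rho'(r)=\sgn(r)-\beta_1(r)\quad(r\neq0)\qquad\text{and}\qquad\rho''=2g.
\]

The function we shall sum is
\begin{equation}\label{eq:K}
K(m,r):=\sgn(mr)^\lambda\max(|m|-|r|,0)-m^\lambda\beta_\lambda(r),
\end{equation}
where a zeroth power is always read as $1$. We restrict it to the line $m-r=d$ by writing
\[
m=u+\frac d2,\qquad r=u-\frac d2,\qquad K_d(u):=K(m,r).
\]
Since $\max(|m|,|r|)=|u|+\frac{|d|}2$ and $\sgn(mr)\min(|m|,|r|)=|u|-\frac{|d|}2$, we have
\begin{equation}\label{eq:Kd}
K_d(u)=\begin{cases}\frac{|d|}2+|u|-\rho(r)&\text{if }\lambda=0,\\[2pt] \frac{|d|}2-|u|+m\rho'(r)&\text{if }\lambda=1.\end{cases}
\end{equation}
We use this formula to define $K$ at $r=0$ as well. Thus $K_d$ is smooth except for one corner, and its second derivative is a Gaussian times a polynomial. This makes its Fourier transform elementary.

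\begin{lemma}\label{lem:fourier}
Let $d\in\Z$, let $w\in\C$ satisfy $\Im w=2yd$, and put $X:=\pi|w|^2/(4y)$. Then $K_d(u)e(wu)$ decays exponentially as $|u|\to\infty$, and
\[
\int_\R K_d(u)e(wu)\dd u=
\begin{cases}
(-1)^\lambda\,\dfrac{(1+2\lambda X)e^{-X}-1}{2\pi^2w^2}&\text{if }w\neq0,\\[10pt]
-\dfrac1{8\pi y}&\text{if }w=0.
\end{cases}
\]
\end{lemma}

\begin{proof}
For $|u|>|d|/2$, the first term of \eqref{eq:K} equals $|d|$ if $ud>0$ and vanishes otherwise. The second term and its derivative have Gaussian decay. As $|e(wu)|=e^{-4\pi yud}$, both $K_d(u)e(wu)$ and $K_d'(u)e(wu)$ decay exponentially.

By \eqref{eq:Kd}, the derivative of $(-1)^\lambda K_d$ jumps by $2$ at $u=0$, and for $u\neq 0$
\[
(-1)^\lambda K_d''(u)=-2g(r)-2\lambda\,\partial_u\big(mg(r)\big).
\]
We integrate by parts twice on each half-line, and then once more in the term containing $\partial_u$. This gives
\begin{equation}\label{eq:parts}
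(-1)^\lambda(2\pi iw)^2\int_\R K_d(u)e(wu)\dd u=2-2\int_\R g(r)e(wu)\dd u+4\pi i\lambda w\int_\R m\,g(r)e(wu)\dd u.
\end{equation}
Expanding $r^2=(u-d/2)^2$ shows that $g(r)e(wu)=e^{-\pi yd^2}g(u)e(u\Re w)$. The formula for $\widehat g$ and its derivative therefore yield
\[
\int_\R g(r)e(wu)\dd u=e^{-X},\qquad
\int_\R m\,g(r)e(wu)\dd u=\left(\frac d2+\frac{i\Re w}{4y}\right)e^{-X}=\frac{i\overline w}{4y}\,e^{-X}.
\]
So the right-hand side of \eqref{eq:parts} is $2-2(1+2\lambda X)e^{-X}$, which settles the case $w\neq0$. If $w=0$, then $d=0$, and we pass to the limit along real $w$. The result is $(-1)^\lambda(2\lambda-1)/(8\pi y)=-1/(8\pi y)$.
\end{proof}

The characters enter through a finite Fourier transform. For $(c,k)\in\Z^2$ we put $A(c,k):=0$ if $2f\nmid c$, and
\[
A(2fd,k):=\sum_{r\bmod f}\psi(r+d)\chi(r)\,e\left(-\frac{k(2r+d)}{2f}\right).
\]
This sum depends only on $d$ and $k$ modulo $2f$, so $A$ is a function on $(\Z/N\Z)^2$. From now on we abbreviate $\alpha:=\alpha_{\psi,\chi}$.

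\begin{lemma}\label{lem:A}
The function $A$ has the following properties.
\begin{enumerate}
\item We have $A(0,0)=48f\alpha$ and $\sum_{v\bmod N}A(v)=(-1)^\lambda\,48fN\alpha$.
\item If $\gamma\in\Gamma_0(N)$ has lower right entry $\delta$, then $A(v)=\psi(\delta)\chi(\delta)A(v\gamma)$ for all $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The first formula is \eqref{eq:alpha}. In the second, summing over $k$ modulo $N$ leaves only the terms with $d\equiv-2r\pmod{2f}$, so the total is $N\sum_{r\bmod f}\psi(-r)\chi(r)$.

(2) We have $(c,k)\gamma\equiv(ac,bc+\delta k)$ and $a\delta\equiv1$ modulo $N$. If $2f\nmid c$, both sides of the claim vanish. If $c=2fd$, then $\gamma$ replaces $(d,k)$ by $(ad,\delta k)$ modulo $2f$. Substituting $ar$ for $r$ in the sum gives $A(v\gamma)=\psi(a)\chi(a)A(v)$, as required.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

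\begin{proof}[Proof of Theorem~\ref{thm:main}]
Setting $d=m-r$ and $n/d=m+r$ in \eqref{eq:sigma}, and $z=-\tau+2it$ in \eqref{eq:minus}, we obtain
\[
\sum_{n\geq1}\sigma^{\sm}_{\psi,\chi}(n)q^n=\sum_{m>r\geq1}\psi(m)\chi(r)(m-r)q^{m^2-r^2},\qquad
\Eis^-_\chi(\tau)=-\sum_{r\geq1}\chi(r)\beta_\lambda(r)q^{-r^2}.
\]
Both series converge absolutely. The product $\psi(m)\chi(r)K(m,r)$ is even in each variable and vanishes when $mr=0$. Hence
\[
\theta_\psi\Eis_{\psi,\chi}=\alpha E_2+\frac14\sum_{m,r\in\Z}\psi(m)\chi(r)K(m,r)q^{m^2-r^2},
\]
again with absolute convergence.

Fix $d=m-r$ and the class of $r$ modulo $f$. Then $u$ runs over $r+\frac d2+f\Z$, and $q^{m^2-r^2}=e(2d\tau u)$. By Lemma~\ref{lem:fourier}, fact (A) applies to $F(u)=K_d(u)e(2d\tau u)$, and $\widehat F(k/f)$ is the integral in that lemma at $w=(2fd\tau+k)/f$. Summing over $r$ modulo $f$ produces $A(2fd,k)$. We then sum over $d$ and find that
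\begin{equation}\label{eq:poisson}
\theta_\psi\Eis_{\psi,\chi}=\alpha E_2-\frac{A(0,0)}{32\pi fy}+\frac{(-1)^\lambda f}{8\pi^2}\sum_{c\in\Z}\ \sideset{}{'}\sum_{k\in\Z}A(c,k)\left(h_{(c,k)}(\tau)-\frac1{(c\tau+k)^2}\right),
\end{equation}
where for $v=(c,k)\neq(0,0)$ we have set
\[
h_v(\tau):=\frac{(1+2\lambda X_v)e^{-X_v}}{(c\tau+k)^2},\qquad X_v:=\frac{\pi|c\tau+k|^2}{Ny}.
\]
Because $X(1+2X)e^{-X}$ is bounded for $X\geq0$, we have $h_v\ll y\,|c\tau+k|^{-4}$. Thus $\sum_{v\neq0}|h_v|$ converges, and it is $O(y)$ for $y\geq1$.

We evaluate the remaining part of the double sum by \eqref{eq:wp}. By Lemma~\ref{lem:A}(1), the multiples of $E_2$ that arise add up to $-\frac{2f^2}{N}\alpha E_2=-\frac\alpha2E_2$, while the second term of \eqref{eq:poisson} equals $-\frac\alpha2\cdot\frac3{\pi y}$. These combine with $\alpha E_2$ to give
\begin{equation}\label{eq:main}
\theta_\psi\Eis_{\psi,\chi}=\frac\alpha2E_2^*+\frac{(-1)^\lambda f}{8\pi^2}\Bigg(\sum_{v\in\Z^2\setminus\{0\}}A(v)h_v-\frac1{N^2}\sum_{v\bmod N}A(v)\wp_v\Bigg).
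\end{equation}

It remains to read off (i)--(iii). Let $\gamma\in\SLZ$ and $(c',k')=(c,k)\gamma$. Then
\[
c\cdot\gamma\tau+k=\frac{c'\tau+k'}{\ell\tau+\delta}\qquad\text{and}\qquad\Im(\gamma\tau)=\frac{y}{|\ell\tau+\delta|^2},
\]
so $h_v|_2\gamma=h_{v\gamma}$. In view of (B), applying $|_2\gamma$ to the right-hand side of \eqref{eq:main} just replaces $h_v$ and $\wp_v$ by $h_{v\gamma}$ and $\wp_{v\gamma}$. For $\gamma\in\Gamma_0(N)$, Lemma~\ref{lem:A}(2) now gives
\[
(\theta_\psi\Eis_{\psi,\chi})|_2\gamma=\psi(\delta)\chi(\delta)\,\theta_\psi\Eis_{\psi,\chi}.
\]
Dividing by the transformation law in (C) proves (i) with $\varepsilon=\chi\chi_{-4}^\lambda$.

For arbitrary $\gamma\in\SLZ$, the same description shows that $(\theta_\psi\Eis_{\psi,\chi})|_2\gamma=O(y)$ as $y\to\infty$, since $A$ is bounded. By (C), the reciprocal of $\theta_\psi|_{\lambda+1/2}\gamma$ is $O(e^{Cy})$ for some $C$. This proves (iii).

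Finally, $\Eis^+_{\psi,\chi}$ is meromorphic and $\Eis^-_\chi$ is smooth. By \eqref{eq:minus}, $y^\kappa\partial_{\overline\tau}\Eis^-_\chi$ is a constant multiple of $\theta_\chi(-\overline\tau)$, which is annihilated by $\partial_\tau$. This proves (ii).
\end{proof}

\begin{remark}
Keeping track of the constant in the last step, one finds that the operator $\xi_\kappa=2iy^\kappa\overline{\partial_{\overline\tau}}$ sends $\Eis_{\psi,\chi}$ to $2^\lambda(4\pi)^{\lambda-1}\theta_{\overline\chi}$. So the form whose shadow is proportional to $\theta_\psi$ is the one with $\chi=\overline\psi$.
\end{remark}

\section{Proof of Proposition~\ref{prop:forced}}\label{sec:forced}

A single matrix suffices to detect the normalization.

\begin{proof}[Proof of Proposition~\ref{prop:forced}]
Let $\gamma:=\left(\begin{smallmatrix}1&0\\N&1\end{smallmatrix}\right)$, for which $j(\gamma^{\pm1},\tau)=(1\pm N\tau)^{1/2}$. Subtracting $\Eis_{\psi,\psi}$ from the given function and using Theorem~\ref{thm:main}, we see that $(a-\alpha_{\psi,\psi})E_2/\theta_\psi+R$ is fixed by $|_\kappa\gamma$, where
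\[
R(\tau):=\int_{-\overline\tau}^{i\infty}\frac{G(z)}{(-i(z+\tau))^\kappa}\dd z,\qquad G:=i\sqrt2\,(4\pi)^{\lambda-1}\big(t\theta_{\overline\psi}-\theta_\psi\big).
\]
By (C) we have $G(\gamma^{-1}z)=(1-Nz)^{2-\kappa}G(z)$. Since $G$ has no constant term, $G(\frac1N+iu)$ decays rapidly both as $u\to\infty$ and as $u\to0^+$. We also have
\[
-\overline{\gamma\tau}=\gamma^{-1}(-\overline\tau)\qquad\text{and}\qquad\gamma^{-1}z+\gamma\tau=\frac{z+\tau}{(1-Nz)(1+N\tau)}.
\]
Substituting $\gamma^{-1}z$ for $z$ therefore shows that $R|_\kappa\gamma$ is the integral defining $R$ with its upper limit replaced by $1/N$. At $\tau=-\frac1N+iy$ this gives
\[
R-R|_\kappa\gamma=i\,p(y),\qquad\text{where}\qquad p(y):=\int_0^\infty\frac{G(\frac1N+iu)}{(u+y)^\kappa}\dd u.
\]
At the same point, (B) gives $E_2-E_2|_2\gamma=6/(\pi y)$. The invariance under $\gamma$ thus says that
\[
\frac{6(a-\alpha_{\psi,\psi})}{\pi y}+i\,\theta_\psi\left(-\tfrac1N+iy\right)p(y)=0\qquad(y>0).
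\]
The second term decays exponentially as $y\to\infty$, so $a=\alpha_{\psi,\psi}$. As the zeros of $\theta_\psi$ are isolated, $p$ then vanishes identically. On the other hand,
\[
\Gamma(\kappa)\,p(y)=\int_0^\infty e^{-ys}s^{\kappa-1}\int_0^\infty e^{-su}\,G\left(\tfrac1N+iu\right)\dd u\dd s.
\]
Using the injectivity of the Laplace transform twice, we conclude that $G=0$, that is, $t\theta_{\overline\psi}=\theta_\psi$. The coefficient of $q$ gives $t=1$, and the remaining coefficients give $\overline\psi=\psi$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Borcherds} R. E. Borcherds, \emph{Automorphic forms with singularities on Grassmannians}, Invent. Math. \textbf{132} (1998), 491--562.

\bibitem{BFOR} K. Bringmann, A. Folsom, K. Ono, and L. Rolen, \emph{Harmonic Maass forms and mock modular forms: theory and applications}, Amer. Math. Soc. Colloq. Publ. \textbf{64}, 2017.

\bibitem{BKZ} K. Bringmann, B. Kane, and S. Zwegers, \emph{On a completed generating function of locally harmonic Maass forms}, Compos. Math. \textbf{150} (2014), 749--762.

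\bibitem{DMZ} A. Dabholkar, S. Murthy, and D. Zagier, \emph{Quantum black holes, wall crossing, and mock modular forms}, arXiv:1208.4074.

\bibitem{DS} F. Diamond and J. Shurman, \emph{A first course in modular forms}, Grad. Texts in Math. \textbf{228}, Springer, 2005.

\bibitem{ES1} T. Eguchi and Y. Sugawara, \emph{Compact formulas for the completed mock modular forms}, arXiv:1407.7721.

\bibitem{ES2} T. Eguchi and Y. Sugawara, \emph{Duality in $\mathcal N=4$ Liouville theory and moonshine phenomena}, arXiv:1603.02903.

\bibitem{EGT} P. Engel, F. Greer, and S. Tayou, \emph{Mixed mock modularity of special divisors}, arXiv:2301.05982.

\bibitem{HZ} F. Hirzebruch and D. Zagier, \emph{Intersection numbers of curves on Hilbert modular surfaces and modular forms of Nebentypus}, Invent. Math. \textbf{36} (1976), 57--113.

\bibitem{LS} Y. Li and M. Schwagenscheidt, \emph{Mock modular forms with integral Fourier coefficients}, arXiv:2101.05583.

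\bibitem{MMR} J. Males, A. Mono, and L. Rolen, \emph{Polar harmonic Maa{\ss} forms and holomorphic projection}, arXiv:2009.04955.

\bibitem{MOR} M. H. Mertens, K. Ono, and L. Rolen, \emph{Mock modular Eisenstein series with Nebentypus}, arXiv:1906.07410. All references are to the arXiv text.

\bibitem{Shimura} G. Shimura, \emph{On modular forms of half integral weight}, Ann. of Math. (2) \textbf{97} (1973), 440--481.

\bibitem{SW} E. M. Stein and G. Weiss, \emph{Introduction to Fourier analysis on Euclidean spaces}, Princeton Univ. Press, 1971.

\bibitem{Zwegers} S. Zwegers, \emph{Mock theta functions}, Ph.D. thesis, Universiteit Utrecht, 2002.

\end{thebibliography}

\end{document}
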